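# One code for all (t,s)-bursts: correcting a substring edit with log n + O(1) redundant bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Lu, Zhang and Ge constructed, for each fixed pair $(t,s)$, a code correcting one $(t,s)$-burst with redundancy $\log n+O(1)$. We prove that a single code with redundancy $\log n+O_{q,k}(1)$ corrects one $(t,s)$-burst for all $t,s\le k$ simultaneously, over every fixed alphabet. This is optimal up to the additive constant. The best previous bound was $\log n+(8+o(1))\log\log n$.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$. A *$(t,s)$-burst* replaces $t$ consecutive symbols of a word by $s$ arbitrary symbols. A *$k$-substring edit* is a $(t,s)$-burst with any $t,s\le k$. The redundancy of a code $\mathcal C\subseteq\Sigma^n$ is $\log(q^n/|\mathcal C|)$, with logarithms in base 2. For $k\ge1$, a code correcting a $k$-substring edit corrects a substitution, so its redundancy is at least $\log n$.

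**Previous results.** All parameters other than $n$ are fixed.

| Errors corrected by one code | Redundancy | Source |
|---|---|---|
| One prescribed pair $(t,s)$ | $\log n+O(1)$ | Sun, Lu, Zhang, Ge [1] |
| All $t,s\le k$, binary | $(2+o(1))\log n$ | Tang et al. [2] |
| All $t,s\le k$, binary | $\log n+O(\log\log n)$ | Li et al. [3] |
| All $t,s\le k$ | $\log n+(8+o(1))\log\log n$ | Ye, Ge [4] |
| All $t,s\le k$ with $t\ne s$ | $\log n+O(1)$ | Ye, Ge [4] |

We remove the $\log\log n$ term without excluding any pair $(t,s)$.

**Theorem.** *Fix $q\ge2$ and $k\ge1$. There is a constant $C=C(q,k)$ with the following property. For every $n\ge1$ there are a set $\mathcal T_n\subseteq\Sigma^n$ of size at least $q^n/2$ and a function $H$ on $\mathcal T_n$ with at most $Cn$ values, such that every fibre of $H$ corrects one $k$-substring edit. Both $H$ and membership in $\mathcal T_n$ are computable in time polynomial in $n$.*

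The largest fibre has redundancy at most $\log n+\log(2C)$. Hence **the optimal redundancy for one $k$-substring edit is $\log n+O_{q,k}(1)$**. The code can be decoded in polynomial time by testing the $O(n)$ words within one edit of the received word. As in [1], the fibre is chosen by pigeonhole. The constant $C$ is large, and we do not give an efficient encoder.

To our knowledge, two small cases are already new.

- For $k=1$ and $q\ge3$, the theorem corrects one insertion, deletion or substitution with redundancy $\log n+O_q(1)$. Earlier bounds have a $\log\log n$ term; see [4, 5, 6].
- For $k=2$, it corrects one deletion or one adjacent transposition with redundancy $\log n+O_q(1)$. Even for $q=2$, the best bound was $\log n+O(\log\log n)$ [5]. That paper also points out a flaw in an earlier claim of $\log n+O(1)$.

**The idea.** We locate the edit by a sequence of Varshamov–Tenengolts-type digits, each responsible for a range of distances. Their total waste is a constant factor. Rare local patterns can break the digits of a given scale, and adding a separate check at every scale would be too expensive.

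Instead, we attach the extra checks, called *alarms*, only to blocks containing rare patterns, and transmit them through digits that are already present. Certain pairs of digits have a small reserved range, reached only when the change in an alarm cancels the change in the main statistic. These digits then fail to locate edits near rare patterns. That matters only when two rare patterns are close together, which is a much rarer event and is handled at the next scale.

**Borrowed ideas.** Locating errors through marker-defined blocks follows [5, 7, 8]. A block statistic that changes under every edit appears in [3]. Two shifted partitions are used for local correction in [4]. Word-dependent moduli come from syndrome compression [9]. Our markers are classical non-overlapping words [10], and the hierarchy of rare events is in the spirit of Gács [11]. We prove the versions we need.

## 2. Preliminaries

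"Edit" means $k$-substring edit, possibly trivial. The *position* of the edit $u\alpha v\to u\alpha'v$ is $|u|$. The inverse of an edit is an edit, and a word of length $L\ge1$ admits $O(L)$ edits. Implied constants depend only on $q$ and $k$. We write $x_I$ for the substring of $x$ on an interval $I$, and $\operatorname{val}(x)$ for the integer with base-$q$ expansion $x$. A word *contains* its substrings.

**Conflicts.** A *conflict* $(x,y;z)$ consists of distinct words $x,y$ of equal length, obtained from $z$ by edits at positions $p\le p'$ respectively. A set of words of length $n$ corrects one edit exactly when no two of its members form a conflict.

The words $x,y$ agree outside the *core* $(p,p'+2k]\cap[1,|x|]$. If an interval $I$ contains the core, we can write $x=uXv$, $y=uYv$ and $z=uZv$, where $X=x_I$ and $Y=y_I$. Then $(X,Y;Z)$ is a conflict with the same two edits, called the *restriction* to $I$.

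**Rare sets.** For a finite set $\mathcal F$ of words, put $\delta(\mathcal F)=\sum_{w\in\mathcal F}q^{-|w|}$. A uniformly random word of length $L$ contains $s$ disjoint occurrences of members of $\mathcal F$ with probability at most $(L\delta(\mathcal F))^s$.

Let $\mathcal F^+\supseteq\mathcal F$ be the set of words within one edit of a member of $\mathcal F$. If all members have length at most $L$, then
$$\delta(\mathcal F^+)=O(L\,\delta(\mathcal F)).\tag{1}$$
An edit of a word turns any occurrence of a member of $\mathcal F$ into an occurrence of a member of $\mathcal F^+$, moving its endpoints by at most $k$. We call this *persistence*.

We use two standard facts.

- **Primes.** Given $s\ge1$ nonzero integers of absolute value at most $M$, where $M\ge2$, the least prime dividing none of them is $O(s\log M)$. This follows from Chebyshev's bound $\prod_{\pi\le X}\pi=2^{\Omega(X)}$.
- **McDiarmid's inequality** [12]. If $f$ depends on $L$ independent variables, and changing one variable changes $f$ by at most $A$, then $\Pr[|f-\mathbb Ef|\ge t]\le2\exp(-2t^2/(LA^2))$.

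**Lemma 1 (local hash).** *For every integer $P\ge2$ there is a function $\chi_P$ from words to strings of $O(\log P)$ bits such that $\chi_P(x)\ne\chi_P(y)$ for every conflict with $p'-p+2k\le P$.*

*Proof.* Let $|X|\le2P$. Let $\pi$ be the least prime dividing none of the numbers $\operatorname{val}(X)-\operatorname{val}(Y)$, where $Y\ne X$ has the same length as $X$ and is within two edits of it. Then $\pi=O(P^3)$. Encode the pair $(\pi,\operatorname{val}(X)\bmod\pi)$ injectively as $\phi(X)\in\mathbb Z_Q$, where $Q=O(P^6)$. We have $\phi(X)\ne\phi(Y)$ for all such $Y$.

Partition a word in two ways: cut after the even multiples of $P$, or after the odd multiples. Let $\chi_P$ record the sum of $\phi$ over the pieces of each partition. In one partition the core lies in a single piece, so the corresponding sums differ. ∎

## 3. A statistic that notices every edit

### Markers

Fix a sufficiently large constant $\rho_*\ge k+2$. For $\rho\ge\rho_*$, put $r=\lceil\log_q(2\rho)\rceil$. For $1\le a\le5$, let $\mathcal M_{\rho,a}$ consist of the words of length $\rho$ of the form
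$$0^r\,1^a\,0\,1\,w\,1,\qquad\text{where } w\text{ does not contain }0^r.$$
These are the *$\rho$-markers of class $a$*. The classes are disjoint. A marker contains $0^r$ only at its start and ends in 1, so distinct occurrences of $\rho$-markers never overlap. In particular, at most two of them meet any interval of at most $\rho$ positions.

A random $w$ avoids $0^r$ with probability at least $1/2$. Thus $\delta(\mathcal M_{\rho,a})\ge\varepsilon/\rho$, where $\varepsilon=q^{-9}/4$. Occurrences at $\rho$ consecutive starting positions are mutually exclusive, so a random word of length $2\rho$ contains a class-$a$ marker with probability at least $\varepsilon$. Hence
$$\Pr[\text{a random word of length }L\text{ avoids }\mathcal M_{\rho,a}]\le(1-\varepsilon)^{\lfloor L/(2\rho)\rfloor}.\tag{2}$$

The *$(\rho,a)$-parse* cuts a word after every class-$a$ marker. Its nonempty pieces are called *blocks*.

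**Lemma 2.**

*(a) If two words of equal length agree outside an interval $I$ with $|I|\le\rho$, then for some $a$ their $(\rho,a)$-parses have the same cuts and $I$ lies in one block.*

*(b) In each $(\rho,a)$-parse, an edit $u\alpha v\to u\alpha'v$ replaces at most three consecutive blocks by at most three blocks and preserves the others. These blocks form $u_1\alpha v_1$ and $u_1\alpha'v_1$, where $u_1$ contains no class-$a$ marker and $v_1$ contains none except possibly as a suffix.*

*Proof.* (a) At most four marker occurrences in the two words together meet $I$. Choose a class not represented among them.

(b) Let $u_1$ be the part of $u$ after its last class-$a$ marker. Let $v_1$ be the part of $v$ up to the end of its first class-$a$ marker. Take all of $u$, or all of $v$, if there is no such marker. The blocks outside $u_1\alpha v_1$ are preserved.

Any cut inside $u_1\alpha v_1$ comes from a marker meeting $\alpha$ or one of its two neighbouring positions. Since $k+2\le\rho$, there are at most two such markers. The same holds for $\alpha'$. ∎

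### Weightings

A *weighting* $\omega$ assigns to each word $x$ a function $\omega_x:\mathbb Z\to\mathbb R$ supported on $[1,|x|]$. Write
$$\omega_x(I)=\sum_{i\in I}\omega_x(i),\qquad \omega(x)=\omega_x(\mathbb Z),\qquad\langle\omega_x,\gamma\rangle=\sum_i\omega_x(i)\gamma(i).$$
The *length weighting* puts 1 at every position. Given a parse and a bounded function $f$ on words, the associated *block weighting* puts $f(X)$ at the last position of each block $X$, and 0 elsewhere.

**Lemma 3.** *There are a constant $A\in\mathbb N$ and an integer-valued weighting $\mu$ with the following properties. It is a linear combination of the length weighting and six block weightings with $\rho=\rho_*$, and:*

*(a) $1\le|\mu(x)-\mu(z)|\le A$ whenever $x\ne z$ differ by one edit;*

*(b) $\mu_x(I)=\mu(x_I)+O(1)$ for every interval $I\subseteq[1,|x|]$;*

*(c) $\mathbb E\mu(w)=O(1)$ for a uniformly random word $w$ of any length.*

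*Proof.* For $a\le5$, let $\beta^a$ be the block weighting of the $(\rho_*,a)$-parse with $f(X)=\operatorname{val}(X)\bmod(q^k+1)$. Let $\beta^6$ use the $(\rho_*,1)$-parse with $f=1$.

Each $\beta^a$ satisfies (b). Indeed, the cuts of $x$ inside $I$ are those of $x_I$, apart from at most one caused by a marker crossing the left end of $I$.

It follows that the mean $e_L$ of $\beta^a(w)$ over words of length $L$ satisfies $e_{L+L'}=e_L+e_{L'}+O(1)$. Fekete's subadditive lemma, applied to a large constant plus or minus $e_L$, gives $e_L=m_aL+O(1)$ for some $m_a$.

The number $m_a$ is rational. The weights at nonfinal positions are produced by a finite automaton that remembers the last $\rho_*$ symbols and the current block's value modulo $q^k+1$. Thus $m_a$ is the long-run mean reward of a finite Markov chain with integer rewards and a rational transition matrix $P$. The Cesàro limit of the powers of $P$ is the projection onto $\ker(P-\mathrm{Id})$ along $\operatorname{im}(P-\mathrm{Id})$, which is rational.

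Also $m_6=\delta(\mathcal M_{\rho_*,1})\in(0,1/\rho_*]$. For a nontrivial edit $z\to x$, put $d=|x|-|z|$ and consider
$$\big(\beta^a(x)-\beta^a(z)-m_ad\big)_{a=1}^6.$$
By Lemma 2(b), these vectors lie in a finite subset of $\mathbb Q^6$. None of them is zero:

- If $d\ne0$, the last coordinate is nonzero because $0<|m_6d|<1$.
- If $d=0$, Lemma 2(a) gives a parse in which exactly one block changes. Its value changes by $q^te$ for some $t\ge0$ and $0<|e|<q^k$. This is nonzero modulo $q^k+1$.

Choose a rational linear form that vanishes on none of these vectors. Apply it to the six weightings $\beta^a-m_a\cdot\text{length}$ and clear denominators. ∎

Call a conflict *balanced* if $\mu(x)=\mu(y)$. By Lemma 3(a), congruence modulo $2A+1$ is enough for this. For a balanced conflict, define its *type* $\Delta$ and *span* $D$ by
$$\Delta=\mu(x)-\mu(z)=\mu(y)-\mu(z),\qquad D=|\Delta|(p'-p).$$
Since $x$ and $y$ cannot both equal $z$, we have $1\le|\Delta|\le A$.

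## 4. Scales, rare words and alarms

For $j\ge j_0$, set
$$R_j=\lceil2^{(3/2)^j}\rceil,\quad \rho_j=\lceil R_j^{0.8}\rceil,\quad \ell_j=\lceil R_j^{0.9}\rceil,\quad \eta_j=\lceil R_j^{0.95}\rceil,\quad b_j=\lceil\log R_j\rceil.$$
Thus $R_{j+1}\sim R_j^{3/2}$ and $\log R_{3j}\sim b_j^3$. Implied constants in Sections 4 and 5 do not depend on $j_0$. We take $j_0=j_0(q,k)$ large enough for all the asymptotic comparisons below.

Define four sets of words recursively. A set whose index is not an integer at least $j_0$ is empty.

- $\mathcal F_j=\mathcal P_{j-1}\cup\mathcal E_{j/3}^+$.
- $\mathcal N_j=(\mathcal F_j^+)^+$.
- $\mathcal P_j$ consists of the words of length at most $R_j^{1.1}$ containing two disjoint occurrences of members of $\mathcal N_j$.
- $\mathcal E_j$ consists of the words $w$ of length at most $R_{j+1}$ satisfying at least one of the following:
  - **(E1)** $|\mu(w)|>\ell_j$.
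  - **(E2)** $|w|=\ell_j$, and $w$ avoids one of the ten sets $\mathcal M_{\rho_*,a}$, $\mathcal M_{\rho_j,a}$.
  - **(E3)** $w$ contains $b_j^4$ disjoint occurrences of members of $\mathcal N_j$.

Members of $\mathcal F_j$ have length at most $\rho_j$, so members of $\mathcal N_j$ have length at most $\ell_j$.

**Lemma 4.** *We have $\delta(\mathcal F_j)\le R_j^{-20}$, $\delta(\mathcal P_j)\le R_j^{-32}$ and $\delta(\mathcal E_j)\le2^{-b_j^4}$.*

*Proof.* We use induction on $j$. The two parts of $\mathcal F_j$ contribute at most $R_{j-1}^{-32}$ and, by (1), $O(R_{j/3+1}2^{-b_{j/3}^4})$. Each is at most $R_j^{-20}/2$.

Write $R=R_j$. Applying (1) twice gives $\delta(\mathcal N_j)\le R^{-18}$. Summing over lengths,
$$\delta(\mathcal P_j)\le R^{1.1}(R^{1.1}R^{-18})^2\le R^{-32}.$$

Now take a random word of any length at most $R_{j+1}$. By Lemma 3 and McDiarmid's inequality, (E1) has probability $\exp(-\Omega(R^{0.3}))$. By (2), (E2) has probability $\exp(-\Omega(R^{0.1}))$. Condition (E3) has probability at most $(R_{j+1}R^{-18})^{b_j^4}$. Summing over lengths proves the last bound. ∎

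A conflict is *$j$-good* if no member of $\mathcal E_j$ occurs in $z$ inside $[p-2R_{j+1},p+2R_{j+1}]$. Restrictions of $j$-good conflicts are $j$-good.

Suppose a $j$-good conflict has $p'-p\le R_{j+1}$. Then (E2) gives
$$|u_1|,\ |v_1|\le\ell_j\tag{3}$$
in Lemma 2(b), for both edits and all ten parses with $\rho\in\{\rho_*,\rho_j\}$.

**Lemma 5.** *Consider a $j$-good conflict with $p'-p\le R_{j+1}$. Let $\omega=\mu+\lambda g$, where $|\lambda|\le A$ and $g$ is a $\{0,1\}$-valued block weighting with $\rho=\rho_j$. Let $\gamma:\mathbb R\to\mathbb R$ be continuous and piecewise linear, with slopes in $[1,25]$ and at most $K$ breakpoints in $[p-k,p'+k]$. Then*
$$\langle\omega_x-\omega_y,\gamma\rangle=(\omega(x)-\omega(z))\gamma(p)-(\omega(y)-\omega(z))\gamma(p')+O((K+1)\ell_j).$$

*Proof.* Put $d=|x|-|z|$. Move the weight of $\omega_z$ at each $i>p$ to $i+d$, and subtract the resulting function from $\omega_x$. Call the difference $\nu$. Its total weight is $\omega(x)-\omega(z)$.

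For each block weighting involved in $\omega$, all but at most six blocks cancel, by Lemma 2(b). For the length weighting, only $|d|$ positions next to $p$ remain. Hence $\sum_i|\nu(i)|=O(1)$, and by (3) the support of $\nu$ is within $2\ell_j$ of $p$. Therefore
$$\langle\omega_x,\gamma\rangle=\sum_{i\le p}\omega_z(i)\gamma(i)+\sum_{i>p}\omega_z(i)\gamma(i+d)+(\omega(x)-\omega(z))\gamma(p)+O(\ell_j).$$

Subtract the analogous formula for $y$. It remains to bound
$$\sum_{p<i\le p'}\omega_z(i)\big(\gamma(i+d)-\gamma(i)\big).$$
The factor $\gamma(i+d)-\gamma(i)$ has absolute value at most $25k$. The range $(p,p']$ splits into $O(K+1)$ intervals $I$ on which this factor is constant.

On each such interval, (E1) and Lemma 3(b) give $|\mu_z(I)|\le\ell_j+O(1)$. Since markers do not overlap, $0\le g_z(I)\le|I|/\rho_j+2\le\ell_j$. The bound follows. ∎

The next lemma uses very few bits to separate two distant edits that are both near rare words.

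**Lemma 6.** *There is a function $\Lambda_j$ from words to strings of $O(\log b_j)$ bits such that $\Lambda_j(X)\ne\Lambda_j(Y)$ for every $j$-good conflict $(X,Y;Z)$ satisfying both conditions below:*

- *$|X|,|Z|\le R_{j+1}$ and $p'-p\ge R_j/A$;*
- *members of $\mathcal N_j$ occur in $X$ within distance $3\ell_j$ of each of $p$ and $p'$.*

*Proof.* For any word $X$, put $V(X)=\lfloor\langle\mu_X,\mathrm{id}\rangle/\eta_j\rfloor$. Greedily choose a maximal family of disjoint occurrences of members of $\mathcal N_j$, and let $S$ be the set of their starting positions. If $|X|>R_{j+1}$ or $|S|>2b_j^4$, give $\Lambda_j(X)$ a default value.

Otherwise, let $\mathcal D$ be the set of nonzero integers within distance 2 of a number
$$\Delta(s-s')/\eta_j,\qquad \Delta\in\mathbb Z,\quad 1\le|\Delta|\le A,\quad s,s'\in S.$$
It has $O(b_j^8)$ elements, each of absolute value $O(R_{j+1})$. The least prime $\pi$ dividing none of them is $O(b_j^9)$. Define
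$$\Lambda_j(X)=\big(\mu(X)\bmod(2A+1),\ \pi,\ V(X)\bmod\pi\big).$$

Take a conflict as in the statement. By (E3), $Z$ has fewer than $b_j^4$ disjoint occurrences of members of $\mathcal N_j$. An edit disturbs at most $k+2$ members of a disjoint family, so neither $X$ nor $Y$ falls under the default case.

Suppose $\Lambda_j(X)=\Lambda_j(Y)$. Then the conflict is balanced, and Lemma 5 gives
$$\langle\mu_X-\mu_Y,\mathrm{id}\rangle=\Delta(p-p')+O(\ell_j).$$
This exceeds $\eta_j$ in absolute value, so $V(X)\ne V(Y)$. By maximality of the family chosen in $X$, both $p$ and $p'$ are within $O(\ell_j)$ of elements of $S$. Since $\ell_j=o(\eta_j)$, we get $V(X)-V(Y)\in\mathcal D$. But equality of the labels says that $\pi$ divides this number, a contradiction. ∎

### Alarms

Define a bit string $\kappa_j(X)$ of fixed length as follows. If $X$ contains a member of $\mathcal F_j$, it is the concatenation of

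- $\Lambda_{j-1}(X)$, included when $j>j_0$, and
- $\chi_{2R_{j/3+1}}(X)$, included when $j/3$ is an integer at least $j_0$.

Otherwise $\kappa_j(X)$ is all zeros. Its length is $O(b_j^{1/3})$.

Each bit of $\kappa_j$, together with each of the five $(\rho_j,a)$-parses, defines a $\{0,1\}$-valued block weighting. These $O(b_j^{1/3})$ weightings are the *level-$j$ alarms*. By Lemma 2(b), an edit changes the total of an alarm by at most 3.

**Lemma 7.** *Suppose a conflict has $g(x)=g(y)$ for every level-$j$ alarm $g$. Let $I\subseteq[1,|x|]$ be an interval containing the core, with $|I|\le\rho_j$. Then, in some $(\rho_j,a)$-parse, $x$ and $y$ have blocks $X$ and $Y$ on a common interval containing $I$, and $\kappa_j(X)=\kappa_j(Y)$.*

*Proof.* Use the parse from Lemma 2(a). All other blocks agree, so they cancel in every alarm of that parse. ∎

## 5. The digits of one level

The following proposition is the central step. Its hash is barely larger than what is needed to refine a location from precision $R_{j+1}$ to precision $R_j$. Nevertheless, it also forces all alarms to agree.

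**Proposition 8.** *For each $j\ge j_0$ there is a function $H_j$ on words with at most*
$$\frac{R_{j+1}}{R_j}\exp\big(O(b_j^{-2/3})\big)$$
*values and the following property. If a balanced $j$-good conflict has $D\le R_{j+1}$ and $H_j(x)=H_j(y)$, then:*

*(a) $D\le R_j^{1.01}$;*

*(b) $g(x)=g(y)$ for every level-$j$ alarm $g$;*

*(c) if $D>R_j$, then $g(x)\ne g(z)$ for some level-$j$ alarm $g$.*

*Proof.* Write $R,b,\eta$ for $R_j,b_j,\eta_j$.

**Digits.** The *digit* with weighting $\omega$, curve $\gamma$, unit $U$ and base $B$ is the function
$$x\longmapsto\lfloor\langle\omega_x,\gamma\rangle/U\rfloor\bmod B.$$
It separates $x$ and $y$ whenever
$$\operatorname{dist}\big(\langle\omega_x-\omega_y,\gamma\rangle,\ BU\mathbb Z\big)\ge U.\tag{4}$$
In particular, it does so when $U\le|\langle\omega_x-\omega_y,\gamma\rangle|\le(B-1)U$.

For $R\le G\le G'\le R_{j+1}$, the *plain level-$j$ digit for $(G,G']$* has weighting $\mu$, curve $\mathrm{id}$, unit $G-\eta$ and base
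$$\Big\lceil\frac{G'+\eta}{G-\eta}\Big\rceil+1\le\frac{G'}{G}\big(1+O(R^{-0.05})\big)+2.\tag{5}$$
By Lemma 5, it separates every balanced $j$-good conflict with $G<D\le G'$.

**Tests.** A *test* is a tuple $(g,\Delta_0,c,c')$. Here $g$ is a level-$j$ alarm, and the other entries are integers with
$$1\le|\Delta_0|\le A,\qquad c,c'\in[-3,3],\qquad c\ne0,\qquad c\ne c'.$$
Associate with it
$$\omega=\mu-\frac{\Delta_0}{c}\,g,\qquad\theta=\Delta_0\Big(1-\frac{c'}c\Big).$$
Then $1/3\le|\theta|\le4A$. Number the tests $0,\dots,N-1$, where $N=O(b^{1/3})$. Put
$$G_l=Rb^l,\qquad U_l=G_l-\eta,\qquad B=b+18A(8A+2)+3.$$
We have $G_{2N}\le R^{1.01}$, and $b\eta\le U_l$ for every $l\ge0$.

Test number $t$ supplies two digits, numbered $l=2t$ and $l=2t+1$. Both use its weighting $\omega$ and the base $B$, and digit $l$ has unit $U_l$. The first has curve $\mathrm{id}$. The second has curve $\gamma(\xi)=h(\theta\xi)/\theta$, with $h$ defined next.

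Put $M=BU_{2t}$ and $U=U_{2t+1}$, so that $U/2\le M\le2U$. Let $L$ be the largest multiple of $M$ not exceeding $(B-4)U$, and let $e=BU-L$. Then $L\ge bU$ and $4U\le e\le6U$. Call the intervals $[M/4,3M/4]+L\mathbb Z$ *ramps*. Let $h$ be the continuous function with $h(3M/4)=2U$, slope $1+2e/M\le25$ on the ramps, and slope 1 elsewhere.

Then $h(\xi+L)=h(\xi)+BU$, and $h$ maps $[3M/4,L+M/4]$ into $[2U,(B-2)U]$. On a ramp, the distance from $\xi$ to $M\mathbb Z$ is at least $M/4\ge2U_{2t}$. Consequently every real $\xi$ satisfies
$$\operatorname{dist}(\xi,BU_{2t}\mathbb Z)\ge2U_{2t}\quad\text{or}\quad\operatorname{dist}(h(\xi),BU_{2t+1}\mathbb Z)\ge2U_{2t+1}.\tag{6}$$

The curve $\gamma$ has slopes in $[1,25]$. Its ramps recur with period $L/|\theta|\ge bU/(4A)$. Each of them adds $e/|\theta|\le18U$ to the increment that slope 1 would give.

**The hash.** Let $H_j$ consist of these $2N$ digits and the plain digit for $(G_{2N},R_{j+1}]$. By (5), its number of values is at most
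$$B^{2N}\,\frac{R_{j+1}}{Rb^{2N}}\big(1+O(R^{-0.05})\big)=\frac{R_{j+1}}R\exp\big(O(b^{-2/3})\big).$$

Now take a conflict as in the statement.

**Proof of (a).** The plain digit gives $D\le G_{2N}\le R^{1.01}$.

In particular, each test curve has $O(R^{0.01})$ breakpoints in $[p-k,p'+k]$. For every test digit, the error in Lemma 5 is therefore $O(R^{0.91})$, and so at most $\eta$.

**Proof of (b).** Suppose that $c=g(x)-g(z)$ and $c'=g(y)-g(z)$ differ for some alarm $g$. If $c\ne0$, consider the test $(g,\Delta,c,c')$. For its weighting,
$$\omega(x)-\omega(z)=0,\qquad\omega(y)-\omega(z)=\theta.$$
By Lemma 5, the quantities $\langle\omega_x-\omega_y,\gamma\rangle$ for its two digits are within $\eta$ of $-\theta p'$ and $-h(\theta p')$ respectively. By (6), one of them satisfies (4). This contradicts $H_j(x)=H_j(y)$.

If $c=0$, use the test $(g,\Delta,c',c)$. The two quantities are then within $\eta$ of $\theta p$ and $h(\theta p)$, with the same contradiction.

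**Proof of (c).** Suppose that $D>R$ and $g(x)=g(z)$ for every alarm. By (b), also $g(y)=g(z)$. Every test weighting therefore changes by exactly $\Delta$ under both edits.

Choose $0\le l<2N$ with $G_l<D\le G_{l+1}$, and consider digit $l$. By Lemma 5, the number $W=|\langle\omega_x-\omega_y,\gamma\rangle|$ is within $\eta$ of $|\Delta|(\gamma(p')-\gamma(p))$. Since all slopes are at least 1,
$$W\ge D-\eta>U_l.$$
Also $p'-p\le D\le bG_l\le(b+1)U_l$. Thus $[p,p']$ meets at most $8A+2$ ramps of $\gamma$, and none if $l$ is even. Hence
$$W\le(b+1)U_l+18A(8A+2)U_l+\eta\le(B-1)U_l.$$
Digit $l$ separates $x$ and $y$, a contradiction. ∎

## 6. Proof of the theorem

For bounded $n$, take $\mathcal T_n=\Sigma^n$ and an injective $H$. So assume that $n$ is large. Let $J\ge j_0$ be the largest integer with $R_{J+1}\le An$. Then $R_{J+1}=\Omega(n^{2/3})$.

**The set $\mathcal T_n$.** Take the words of length $n$ that contain no member of $\mathcal P_J$, and no member of any $\mathcal E_i^+$ with $J/3<i\le J+1$. Each forbidden set lies in some $\mathcal F_j$ with $j>J$. By Lemma 4, the fraction of excluded words is at most
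$$n\sum_{j>J}R_j^{-20}=O(n^{-12})<\tfrac12.$$

**The function $H$.** Let $H(x)$ consist of:

1. $\mu(x)\bmod(2A+1)$;
2. $\chi_{2R_{j_0}}(x)$;
3. $H_j(x)$ for $j_0\le j\le J$;
4. the plain level-$(J+1)$ digit for $(R_{J+1},An]$.

Since $b_j\ge(3/2)^j$, the series $\sum_j b_j^{-2/3}$ converges. The number of values of $H$ is therefore at most
$$O(1)\cdot\prod_{j=j_0}^J\Big(\frac{R_{j+1}}{R_j}\,e^{O(b_j^{-2/3})}\Big)\cdot O\Big(\frac{An}{R_{J+1}}\Big)=O(n).$$

**Correctness.** Suppose that $(x,y;z)$ is a conflict with $x,y\in\mathcal T_n$ and $H(x)=H(y)$. Component 1 makes it balanced. Component 2 and Lemma 1 give $D>R_{j_0}$. Since $D\le An<R_{J+2}$, there is an $m\in[j_0,J+1]$ with
$$R_m<D\le R_{m+1}.$$

*Step 1: the conflict is $i$-good for every $i\in[m,J+1]$.*

Otherwise, take the largest $i$ in this range for which it is not. Let
$$I=[p-3R_{i+1},p+3R_{i+1}]\cap[1,n].$$
This interval contains the core. By persistence, both $x_I$ and $y_I$ contain members of $\mathcal E_i^+\subseteq\mathcal F_{3i}$. Since $x\in\mathcal T_n$, we must have $3i\le J$.

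By maximality of $i$, the conflict is $3i$-good. Proposition 8(b) shows that all level-$3i$ alarms agree on $x$ and $y$. As $|I|\le\rho_{3i}$, Lemma 7 gives blocks $X,Y$ covering $I$ with $\kappa_{3i}(X)=\kappa_{3i}(Y)$. Both blocks contain members of $\mathcal F_{3i}$, so
$$\chi_{2R_{i+1}}(X)=\chi_{2R_{i+1}}(Y).$$
This contradicts Lemma 1 for the restricted conflict, because $p'-p\le R_{i+1}$.

*Step 2: both edits are near rare words, and $m<J$.*

If $m=J+1$, then by Step 1 component 4 separates $x$ and $y$. Thus $m\le J$. Proposition 8 at level $m$ gives $D\le R_m^{1.01}$ and an alarm $g$ with
$$g(x)=g(y)\ne g(z).$$
So each of the two edits removes or creates a block containing a member of $\mathcal F_m$. By (3), these blocks lie within $2\ell_m$ of $p$ and $p'$ respectively.

By persistence, $z$ contains members of $\mathcal F_m^+$ within $2\ell_m+k$ of each of these positions. Applying persistence again, each of $x,y$ contains a member of $\mathcal N_m$ inside $[p-3\ell_m,p+3\ell_m]$ and another inside $[p'-3\ell_m,p'+3\ell_m]$. The two occurrences are disjoint, because $p'-p>R_m/A>6\ell_m$.

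Now put
$$I=[p-3\ell_m,p'+3\ell_m]\cap[1,n].$$
It contains the core, and $|I|\le R_m^{1.1}\le\rho_{m+1}$. Hence $x_I,y_I\in\mathcal P_m\subseteq\mathcal F_{m+1}$. Since $x\in\mathcal T_n$, it follows that $m<J$.

*Step 3: the next level separates the words.*

The conflict is $(m+1)$-good by Step 1. Apply Proposition 8(b) and Lemma 7 at level $m+1$, with the interval $I$ from Step 2. We obtain blocks $X,Y$ covering $I$ with $\kappa_{m+1}(X)=\kappa_{m+1}(Y)$. Both contain members of $\mathcal F_{m+1}$, so
$$\Lambda_m(X)=\Lambda_m(Y).$$

The parts of $X$ to the left and right of $I$ are substrings of $z$. A block contains no marker of its class except possibly as a suffix. By (E2) at level $m+1$, each of these two parts therefore has length at most $\ell_{m+1}$. Thus
$$|X|\le2\ell_{m+1}+\rho_{m+1}\le R_{m+1}-k.$$
The restricted conflict $(X,Y;Z)$ is $m$-good. By this length bound and Step 2, it satisfies all the hypotheses of Lemma 6. Hence $\Lambda_m(X)\ne\Lambda_m(Y)$, a contradiction.

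So no fibre of $H$ contains a conflicting pair.

**Running time.** Membership in any of $\mathcal F_j,\mathcal N_j,\mathcal P_j,\mathcal E_j,\mathcal E_j^+$ can be tested by enumerating substrings and edits. This takes $R_j^{O(1)}$ operations and calls to membership tests of smaller index. Since $\sum_{i\le j}\log R_i=O(\log R_j)$, the whole recursion takes time $R_j^{O(1)}$.

Only indices $j\le J+1$ are needed, and for them $R_j\le An$. The remaining operations are parsing, searching for primes of polynomial size, and rational arithmetic. Thus $H$ and membership in $\mathcal T_n$ are computable in polynomial time. ∎
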